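\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}{Question}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Shalom's property by averaging]{Shalom's property for finite dimensional amenable groups by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Erschler and Mitrofanov that finitely generated amenable groups of finite Assouad-Nagata dimension have Shalom's property $H_{\rm FD}$. We average a cocycle against the square of a tent function. Either the rescaled second moments accumulate at a non-zero compact operator commuting with the representation, or the first moments show that the cocycle is a limit of coboundaries. The proof uses neither random walks nor harmonic cocycles.
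\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Throughout the paper $G$ is a finitely generated group, equipped with a word metric.

\begin{definition}\label{def:AN}
The {\it Assouad-Nagata dimension} ({\it $AN$-dimension}) of $G$ is at most $d$ if there is $K\ge 1$ with the following property. For every $r>1$ one can cut $G$ into parts of diameter at most $Kr$, and give each part one of $d+1$ colors, so that distinct parts of the same color are at distance greater than $r$.
\end{definition}

Following Shalom \cite{shalom}, one says that $G$ has {\it property $H_{\rm FD}$} if each unitary representation $\pi$ with $\overline{H^1}(G,\pi)\neq 0$ has a non-zero finite-dimensional subrepresentation. Our goal is a direct proof of the main theorem of Erschler and Mitrofanov \cite{EM}.

\begin{thmA}
Let $G$ be a finitely generated amenable group of finite $AN$-dimension. Then $G$ has property $H_{\rm FD}$. In particular, if $G$ is infinite, then some finite index subgroup of $G$ maps onto $\mathbb{Z}$.
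\end{thmA}

As noted in \cite{EM}, it follows that such an infinite group is neither simple nor torsion.

The proof in \cite{EM} has four stages. A mass transport lemma for invariant means produces controlled F{\o}lner couples. These bound the $l_2$-profile inside balls \cite[Proposition 4.9]{tessera}. By a lemma of Erschler and Zheng \cite[Lemma 4.5]{EZ}, this bound makes simple random walks cautious. Finally, cautiousness implies $H_{\rm FD}$ by a criterion of Erschler and Ozawa \cite[Corollary 2.5]{EO}. The last stage is the hardest. It replaces a cocycle by a harmonic one, and proves a concentration theorem for its norm along the random walk, using moment estimates and the mean ergodic theorem in a tensor square.

We replace the first stage by a count inside one finite set, and keep the second, which is elementary. The main simplification is that the last two stages are replaced by two estimates of a few lines each. Our proof of property $H_{\rm FD}$ uses only F{\o}lner's criterion and textbook facts about Hilbert spaces. As in \cite{EM}, the last sentence of Theorem A then follows from a general theorem of Shalom (Theorem \ref{thm:shalom} below).

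We now comment on the origin of the ideas. Averaging a cocycle over F{\o}lner sets was proposed by Shalom \cite[Section 6.7]{shalom}, and carried out for sublinear cocycles by Cornulier, Tessera and Valette \cite{CTV}. The work closest to ours is that of Chifan and Sinclair \cite{CS} and of Ozawa \cite{ozawa}. Step 1 in the proof of Theorem \ref{thm:criterion} is a form of the weak mean ergodic theorem of \cite{CS}, and the remark that weak convergence of coboundaries is enough is also made there. The Cauchy--Schwarz estimate in Step 2 is modeled on Ozawa's proof of the polynomial growth theorem, where the cocycle is harmonic, the measures are convolution powers, and their translates are compared by means of entropy. What we add is the observation that these two steps fit together, for an arbitrary cocycle, when the averaging measure is the square of a test function for the $l_2$-profile inside a ball.

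\bigskip

The paper is organized as follows. Section \ref{sec:background} fixes notation. In Section \ref{sec:couples} we construct the test functions, and in Section \ref{sec:proof} we prove Theorem A. The last section, which is not needed for the proof, contains two by-products and a question.

\section{Definitions and background}\label{sec:background}

\subsection{Word metric and amenability}
Fix a finite symmetric generating set $S$ of $G$, with word length $l$. The distance between $x$ and $y$ is $l(x^{-1}y)$. We put $B_r=\{x: l(x)\le r\}$, so that the $n$-neighborhood of a set $D$ is $DB_n$. If $G$ is amenable, then by F{\o}lner's criterion there is, for each $n$, a non-empty finite set $F$ with $\#(FB_n)\le 2\,\#F$. For a function $f$ on $G$ we write $(sf)(x)=f(s^{-1}x)$.

\subsection{Cocycles and Shalom's property}\label{sub:cocycles}
Let $\pi$ be a unitary representation of $G$ on a Hilbert space $\cH$. A {\it cocycle} is a map $b:G\to\cH$ with $b(gx)=b(g)+\pi_g b(x)$ for all $g,x$. The {\it coboundaries} are the cocycles $g\mapsto v-\pi_g v$, where $v\in\cH$. The space $\overline{H^1}(G,\pi)$ is the quotient of the space of cocycles by the closure of the space of coboundaries, for the topology of pointwise convergence.

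The cocycle identity gives
\begin{equation}\label{eq:lip}
\|b(x)\|\le l(x)\max_{s\in S}\|b(s)\|.
\end{equation}
Hence restriction to $S$ identifies the cocycles with a closed subspace of the Hilbert space $\cH^S$, and pointwise convergence with norm convergence. A linear subspace of a Hilbert space has the same closure in the weak and norm topologies. Therefore {\it a weak limit of coboundaries in $\cH^S$ is zero in $\overline{H^1}(G,\pi)$.}

The following result is used only for the last sentence of Theorem A.

\begin{thm}[Shalom {\cite[Theorem 4.3.1]{shalom}}]\label{thm:shalom}
An infinite finitely generated amenable group with property $H_{\rm FD}$ has a finite index subgroup that maps onto $\mathbb{Z}$.
\end{thm}

\subsection{Hilbert--Schmidt operators}
The Hilbert--Schmidt operators on $\cH$ are compact, and they form a Hilbert space. Thus a bounded sequence of them has a weakly convergent subsequence, and along it all matrix coefficients converge. For $u\in\cH$ we denote by $u\otimes u$ the positive operator $\xi\mapsto\ip{\xi}{u}u$. We have $\|u\otimes u\|_{\HS}=\|u\|^2$ and
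\begin{equation}\label{eq:HS}
\|u\otimes u-w\otimes w\|_{\HS}\le(\|u\|+\|w\|)\,\|u-w\|.
\end{equation}

\section{F{\o}lner couples and test functions}\label{sec:couples}

The first lemma provides controlled F{\o}lner couples. With the better constant $d+1$, it is due to Erschler and Mitrofanov \cite[Theorem 3.1]{EM}, who strengthened a result of Nowak \cite{nowak}. We use their pigeonhole argument, but inside a finite set, so that no invariant mean is needed.

\begin{lemma}\label{lem:sets}
Let $G$ be amenable, and let $d$ and $K$ be as in Definition \ref{def:AN}. For each $n\ge1$ there is a non-empty set $A\subset B_{2Kn}$ with $\#(B_nA)\le 2(d+1)\,\#A$.
\end{lemma}

\begin{proof}
Take a non-empty finite set $F$ with $\#(FB_n)\le2\,\#F$, and a colored partition for $r=2n$. Some color covers at least $\#F/(d+1)$ points of $F$. Let $D_1,\dots,D_m$ be the non-empty intersections of $F$ with the parts of this color. The sets $D_iB_n$ are disjoint and lie in $FB_n$, so
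$$
\sum_i\#(D_iB_n)\le 2\,\#F\le 2(d+1)\sum_i\#D_i .
$$
Hence $\#(D_iB_n)\le2(d+1)\,\#D_i$ for some $i$. Pick $a\in D_i$ and put $A=D_i^{-1}a$. Then $A\subset B_{2Kn}$ because $D_i$ has diameter at most $2Kn$, and $B_nA=(D_iB_n)^{-1}a$.
\end{proof}

The second lemma is the standard tent function construction, see \cite{CGP,tessera}.

\begin{lemma}\label{lem:tent}
Let $A\subset G$ be finite and non-empty, and let $n\ge1$. There is a function $f\ge0$ supported in $B_nA$ such that $\|f\|_2=1$ and
$$
\|sf-f\|_2\le\frac1n\left(\frac{\#(B_nA)}{\#A}\right)^{1/2}\qquad\text{for all } s\in S.
$$
\end{lemma}

\begin{proof}
Put $\rho(x)=\min_{a\in A}l(xa^{-1})$ and $\varphi=\max(n-\rho,0)$. Since $\varphi=n$ on $A$, we have $\|\varphi\|_2^2\ge n^2\,\#A$. Since $|s\rho-\rho|\le1$, we have $|s\varphi-\varphi|\le1$, and both $\varphi$ and $s\varphi$ vanish outside $B_nA=\{\rho\le n\}$. Thus $\|s\varphi-\varphi\|_2^2\le\#(B_nA)$, and we take $f=\varphi/\|\varphi\|_2$.
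\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

The criterion below is known: it is the combination of \cite[Lemma 4.5]{EZ} and \cite[Corollary 2.5]{EO}. We prove it directly.

\begin{thm}\label{thm:criterion}
Suppose that there is $C\ge1$ such that, for infinitely many $n$, there is a function $f_n\ge0$ supported in $B_{Cn}$ with
$$
\|f_n\|_2=1\qquad\text{and}\qquad\|sf_n-f_n\|_2\le C/n\quad\text{for all }s\in S.
$$
Then $G$ has property $H_{\rm FD}$.
\end{thm}

\begin{proof}
Let $\pi$ be a unitary representation, and let $b$ be a cocycle that is non-zero in $\overline{H^1}(G,\pi)$. We scale $b$ so that $\|b(s)\|\le1$ for $s\in S$. Consider the probability measure $p_n=f_n^2$, and put
$$
u_n(x)=\frac{b(x)}{n},\qquad
v_n=\sum_x p_n(x)\,b(x),\qquad
Q_n=\sum_x p_n(x)\,u_n(x)\otimes u_n(x).
$$
Let $M=C+1$. By \eqref{eq:lip}, we have $\|u_n(x)\|\le M$ on the supports of $p_n$ and of $sp_n$, $s\in S$. In particular $\|Q_n\|_{\HS}\le M^2$. After passing to a subsequence, $Q_n$ converges weakly to a positive Hilbert--Schmidt operator $Q$.

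\medskip
\noindent{\it Step 1. The operator $Q$ commutes with $\pi$.}
Fix $s\in S$. The cocycle identity gives $\|\pi_su_n(x)-u_n(sx)\|=\|b(s)\|/n\le1/n$. So, by \eqref{eq:HS}, the operators
$$
\pi_sQ_n\pi_s^{-1}=\sum_xp_n(x)\,\pi_su_n(x)\otimes\pi_su_n(x)
$$
and
$$
\sum_xp_n(x)\,u_n(sx)\otimes u_n(sx)=\sum_x(sp_n)(x)\,u_n(x)\otimes u_n(x)
$$
differ by at most $2M/n$ in Hilbert--Schmidt norm. The second one differs from $Q_n$ by at most
$$
M^2\|sp_n-p_n\|_1\le M^2\|sf_n-f_n\|_2\,\|sf_n+f_n\|_2\le 2CM^2/n .
$$
In the limit we get $\pi_sQ\pi_s^{-1}=Q$.

\medskip
\noindent{\it Step 2. The operator $Q$ is not zero.}
Fix $s\in S$ and $\xi\in\cH$. Averaging the cocycle identity gives $b(s)+\pi_sv_n=\sum_xp_n(x)\,b(sx)$. Put $h=sf_n-f_n$, so that $sp_n-p_n=2hf_n+h^2$. Then
$$
b(s)-(v_n-\pi_sv_n)=\sum_x(sp_n-p_n)(x)\,b(x)=n\sum_x(2hf_n+h^2)(x)\,u_n(x).
$$
Take the inner product with $\xi$, and apply the Cauchy--Schwarz inequality to the terms containing $hf_n$. Since $\|h\|_2\le C/n$ and $\sum_xf_n(x)^2|\ip{u_n(x)}{\xi}|^2=\ip{Q_n\xi}{\xi}$, we obtain
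\begin{equation}\label{eq:main}
\bigl|\ip{b(s)-(v_n-\pi_sv_n)}{\xi}\bigr|\le 2C\,\ip{Q_n\xi}{\xi}^{1/2}+\frac{C^2M\|\xi\|}{n}.
\end{equation}
If $Q$ were zero, the right-hand side would tend to $0$ for every $\xi$. Then $b$ would be a weak limit of coboundaries in $\cH^S$. By Subsection \ref{sub:cocycles}, this contradicts the choice of $b$.

\medskip
Thus $Q$ is a non-zero positive compact operator commuting with $\pi$. The eigenspace of its largest eigenvalue is a non-zero finite-dimensional subrepresentation of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem A]
For each $n\ge1$, apply Lemma \ref{lem:tent} to the set $A$ from Lemma \ref{lem:sets}. The resulting functions satisfy the assumption of Theorem \ref{thm:criterion} with
$$
C=\max\bigl(2K+1,\sqrt{2(d+1)}\bigr).
$$
Hence $G$ has property $H_{\rm FD}$. If $G$ is infinite, Theorem \ref{thm:shalom} gives a finite index subgroup that maps onto $\mathbb{Z}$.
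\end{proof}

\section{Remarks and open questions}

\begin{rem}
If $G$ has polynomial growth, then the ratio $\#B_{2n}/\#B_n$ is bounded along an infinite sequence of $n$. Lemma \ref{lem:tent} with $A=B_n$ and Theorem \ref{thm:criterion} show that $G$ has property $H_{\rm FD}$. This recovers the main step of Ozawa's proof \cite{ozawa} of the polynomial growth theorem, without entropy.
\end{rem}

Inequality \eqref{eq:main} also bounds the dimension of the subrepresentation. In the setting of Theorem A, the bound depends only on $d$, $K$ and $\#S$.

\begin{claim}
Under the assumption of Theorem \ref{thm:criterion}, each unitary representation $\pi$ with $\overline{H^1}(G,\pi)\ne0$ has a non-zero subrepresentation of dimension at most $4C^4\,\#S$.
\end{claim}

\begin{proof}
In the proof of Theorem \ref{thm:criterion}, choose $b$ to be a unit vector of $\cH^S$ orthogonal to the coboundaries. Apply \eqref{eq:main} with $\xi=b(s)$, sum over $s\in S$ and pass to the limit. This gives
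$$
1\le2C\,\|Q\|^{1/2}\sum_{s\in S}\|b(s)\|\le 2C\,(\|Q\|\,\#S)^{1/2},
$$
where $\|Q\|$ is the operator norm. Let $e_1,\dots,e_m$ be an orthonormal basis of the top eigenspace of $Q$. Each $Q_n$ has trace at most $C^2$, so $m\|Q\|=\lim_n\sum_i\ip{Q_ne_i}{e_i}\le C^2$. Hence $m\le 4C^4\,\#S$.
\end{proof}

Finally, consider the $l_1$ version of the assumption of Theorem \ref{thm:criterion}, that is, the existence of controlled F{\o}lner sets.

\begin{question}
Suppose that for some $C$ and infinitely many $n$ there is a non-empty set $F_n\subset B_{Cn}$ with $\#(sF_n\,\triangle\, F_n)\le C\,\#F_n/n$ for all $s\in S$. Does $G$ have property $H_{\rm FD}$?
\end{question}

This problem goes back to Chifan and Sinclair. A positive answer was announced in their preprint \cite{CSpre}, but the published paper \cite{CS} obtains it only conditionally. Thom \cite{thom} has shown that for such groups the reduced first cohomology of mixing representations vanishes. Our argument does not answer the question. For the uniform measure on $F_n$, the displacement of $v_n$ is a sum over the boundary of $F_n$, about which Step 1 says nothing. The $l_2$ assumption is what allows us to bound this displacement by a second moment with respect to $p_n$ itself.

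\end{document}
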